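\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\r}{\mathfrak r}
\renewcommand{\u}{\mathfrak u}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\sp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\title{Finite $W$-algebras beyond the good grading polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 17B35, 17B08, 17B20.}

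\begin{document}

\begin{abstract}
Let $e$ be a nilpotent element of a complex semisimple Lie algebra $\g$.
Brundan and Goodwin showed that all good gradings for $e$ define the same
finite $W$-algebra. We prove this for all {\em admissible pairs} of
subalgebras, answering a question of Sadaka. The result is sharp: on the
boundary of the polytope of admissible gradings we find counterexamples to
Premet's more general isomorphism question, in every simple Lie algebra of
rank at least two. We also disprove Sadaka's conjecture that all admissible
pairs are equivalent.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the freedom one has in choosing the nilpotent
subalgebra from which a finite $W$-algebra is built. Let $\g$ be a finite
dimensional semisimple Lie algebra over $\C$, with adjoint group $G$ and
Killing form $(.,.)$. Fix a nilpotent element $e\in\g$, write $\g_e$ and $G_e$
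for its centralizers, and set $\chi=(e,.)$. Given subalgebras
$\m\subseteq\n$ with $[\n,\m]\subseteq\m\cap\ker\chi$, let
$\m_\chi=\{x-\chi(x)\mid x\in\m\}$ and
$$
Q_\m=U(\g)/U(\g)\m_\chi,\qquad H(\m,\n)=Q_\m^{\ad\n},\qquad H(\m)=H(\m,\m).
$$
The multiplication in $U(\g)$ makes $H(\m,\n)$ an algebra over the center
$Z(\g)$ of $U(\g)$, and $H(\m)\cong\End_\g(Q_\m)^{\operatorname{op}}$.

By a {\em grading} we mean a Lie algebra grading
$\Gamma:\g=\bigoplus_{j\in\R}\g_j$ such that $e\in\g_2$. We write $\g_{<k}$
for $\bigoplus_{j<k}\g_j$, and so on. The {\em finite $W$-algebra} of
Premet \cite{P1}, in the form given to it by Gan and Ginzburg \cite{GG}, is
the algebra $H_e=H(\g_{\le-2},\g_{\le-1})$ for a Dynkin grading. The main
theorem of Brundan and Goodwin \cite{BG} concerns {\em good} gradings, which
are those with $\g_e\subseteq\g_{>-1}$. It says that $H(\m)\cong H_e$ when
$\m$ is the sum of $\g_{<-1}$ and a Lagrangian subspace of $\g_{-1}$.

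These $\m$ are examples of {\em Premet subalgebras}, that is,
$\ad$-nilpotent subalgebras such that
$$
\chi([\m,\m])=0,\qquad \m\cap\g_e=0,\qquad \dim\m=\tfrac12\dim G\cdot e.
$$
Premet asked whether $H(\m)\cong H_e$ for every such subalgebra; see
\cite[Question 1]{S}. The analogous statement for reduced enveloping algebras
in positive characteristic is true by \cite{P1}.

The strongest earlier results that we know of are due to Sadaka \cite{S}, who
studied a graded form of the question. We use a slight generalization of
Sadaka's definitions. Call $\Gamma$ {\em admissible} if
$\g_e\subseteq\g_{>-2}$. An {\em admissible pair} for such a grading consists
of subalgebras $\m\subseteq\n\subseteq\g_{<0}$ with
$$
[\n,\m]\subseteq\m\cap\ker\chi,\qquad \gr\n\cap\g_e=0,\qquad
\dim\m+\dim\n=\dim G\cdot e.
$$
Here $\gr\n$ is the span of the top degree components of the elements of
$\n$. The $e$-admissible pairs of \cite{S} are obtained by requiring in
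addition that the degrees are rational and that $\m$ and $\n$ are graded.
Sadaka asked whether all of them give the same algebra
\cite[Question 2]{S}. This was proved there for certain special gradings,
including the good ones. It was also proved when the reductive part of $\g_e$
has rank zero, and when it has rank one and $\g$ is simple but not of type
$E_7$ or $E_8$. Our main result settles the question in general.

\begin{thm}\label{thm1}
For every admissible grading and every admissible pair $(\m,\n)$, the algebras
$H(\m,\n)$ and $H_e$ are isomorphic over $Z(\g)$.
\end{thm}

In particular, Premet's question has a positive answer for all graded Premet
subalgebras $\m\subseteq\g_{<0}$, provided that $\g_e\subseteq\g_{>-2}$. The
next theorem shows that this inequality cannot be weakened to
$\g_e\subseteq\g_{\ge-2}$, and that the answer to the full question is
negative.

\begin{thm}\label{thm2}
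Let $\g$ be simple. Assume either that $\g$ is classical and $e$ is neither
zero nor distinguished, or that $\g$ is exceptional and $e$ is a long root
vector. Then there is a Premet subalgebra $\m$ such that $H(\m)\not\cong H_e$
as $\C$-algebras. One can take $\m$ to be a graded subalgebra of $\g_{<0}$ for
a grading with $\g_e\subseteq\g_{\ge-2}$.
\end{thm}

It follows that, in $\sl_n(\C)$, the answer to Premet's question is positive
for $e$ if and only if $e$ is zero or regular. In the other types, we do not
decide the question for non-regular distinguished elements, nor for the
remaining non-regular orbits of the exceptional algebras.

The method of \cite{BG} and \cite{S} is to link two pairs by a chain of
elementary moves. Consider the pairs that are admissible and graded for some
grading. Following \cite{S}, call two of them {\em comparable} if
$\m\subseteq\m'\subseteq\n'\subseteq\n$, or vice versa, and all four
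subalgebras are graded for one common grading (in which, as always here, $e$
is homogeneous). Let {\em equivalence} be the relation generated by
comparability and conjugation by $G_e$. Sadaka proved that equivalent
$e$-admissible pairs give isomorphic algebras, and conjectured that any two
are equivalent \cite[Conjecture 2]{S}. This is false, so Theorem~\ref{thm1}
cannot be proved in that way.

\begin{thm}\label{thm3}
Let $\g=\sp_{24}(\C)$ and let $e$ have Jordan type $(4,2^4,1^{12})$. Then the
$e$-admissible pairs lie in uncountably many equivalence classes.
\end{thm}

To prove Theorem~\ref{thm1}, we first reduce by $\g_{\le-2}$ only. The
resulting algebra $B=H(\g_{\le-2})$ has a non-negative filtration, and each
$H(\m,\n)$ turns out to be the centralizer of a Weyl subalgebra of $B$. A
cancellation lemma, modelled on Witt's theorem, shows that this centralizer
depends only on the degrees of the Weyl generators. The exchanges in its proof
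are like the root exchanges of \cite{GRS}, but they involve non-linear
elements of $B$. The idea of splitting off a Weyl algebra is central to
Losev's work \cite{L}, where it is done after completion. To vary the grading
we use the deformation of \cite{BG}, which also appears in \cite{S,GGS}. For
Theorem~\ref{thm2}, we show that on the boundary $H(\m)$ can have more one
dimensional representations than $H_e$.

\section{Admissible gradings}

The alternating form $\omega(x,y)=\chi([x,y])$ on $\g$ has radical $\g_e$.
Given a grading $\Gamma$, the symplectic space $V=\g/\g_e$ is graded, and
$\omega$ pairs $V_j$ with $V_{-2-j}$.

There is an $\sl_2$-triple $(e,h,f)$ with $h\in\g_0$ and $f\in\g_{-2}$; see
\cite[Lemma 1.1]{EK} and \cite[\S4]{BG}. (Take $h=f=0$ if $e=0$.) The
semisimple element defining $\Gamma$ is then $h+p$, where $p$ centralizes the
triple. Let $\Gamma_t$ be the grading defined by $h+tp$. The decomposition
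$\g=\g_e\oplus[f,\g]$ is stable under $h$ and $p$, and the eigenvalues of
$\ad h$ on $\g_e$ are non-negative. Hence:
\begin{equation}\label{convex}
\text{if $\g_e\subseteq\g_{\ge-2}$, then $\Gamma_t$ is admissible for all
$0\le t<1$.}
\end{equation}
In the notation of \cite[\S4]{BG}, the good grading polytope is given by the
inequalities $|\alpha(p)|<d(\alpha)$. Admissible gradings correspond to the
larger polytope $|\alpha(p)|<d(\alpha)+1$.

\begin{lem}\label{basic}
Let $(\m,\n)$ be an admissible pair for $\Gamma$. Then:
\begin{itemize}
\item[(i)] $\gr\m$ and $\gr\n$ embed in $V$ as annihilators of each other;
\item[(ii)] $\g_{\le-2}\subseteq\m$;
\item[(iii)] $\n\cap\g_e=0$, and $\m$ is the radical of $\omega|_\n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x\in\m$ and $y\in\n$ have top components $x'\in\g_i$ and $y'\in\g_j$.
If $i+j\ne-2$ then $\omega(x',y')=0$. If $i+j=-2$ then
$\omega(x',y')=\omega(x,y)=0$. Now (i) follows by counting dimensions.

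The space $\g_{\le-2}$ is orthogonal to $\gr\n$, so it lies in
$\gr\m+\g_e$. As $\g_e$ is graded and contained in $\g_{>-2}$, it lies in
$\gr\m$. Induction on degree gives (ii).

Finally, the top component of an element of $\n\cap\g_e$ belongs to
$\gr\n\cap\g_e=0$. So $\n$ embeds in $V$, with annihilator $\m$ by dimension.
\end{proof}

\begin{lem}\label{low}
Let $\Gamma$ be admissible, let $\n$ be a graded complement to
$\g_e\cap\g_{\le-1}$ in $\g_{\le-1}$, and let $\m=\n\cap\g_{<-1}$. Then
$(\m,\n)$ is an admissible pair.
\end{lem}

\begin{proof}
We have $[\n,\n]\subseteq\g_{\le-2}\subseteq\m$ and
$[\n,\m]\subseteq\g_{<-2}\subseteq\ker\chi$. Also
$\dim V_{<-1}+\dim V_{\le-1}=\dim V$.
\end{proof}

\section{Whittaker vectors}\label{s3}

For a $\g$-module $N$, let $\Wh_\m(N)=\{v\in N\mid\m_\chi v=0\}$. The algebra
$H(\m)=\Wh_\m(Q_\m)$ acts on the right on $Q_\m$ and on the left on
$\Wh_\m(N)$. If $y\in\g$ satisfies $[\m,y]\subseteq\m\cap\ker\chi$, then its
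image $\bar y$ in $Q_\m$ lies in $H(\m)$, and acts on $\Wh_\m(N)$ as $y$ does.

In this section $\Gamma$ is any grading, and $\m$ is a graded subalgebra with
$$
\g_{<-2}\subseteq\m\subseteq\g_{<0},\qquad\chi([\m,\m])=0,\qquad
\m\cap\g_e=0.
$$
Put $Q=Q_\m$. The elements $\bar y$ for $y\in\g_{-2}$ generate a commutative
subalgebra $R$ of $H(\m)$. It has a character $\bar y\mapsto\chi(y)$, which we
call evaluation at $e$. If $\g_{-2}\subseteq\m$ then $R=\C$.

Recall that the {\em Kazhdan filtration} on $U(\g)$ puts $\g_j$ in degree
$j+2$, so that $[F_k,F_l]\subseteq F_{k+l-2}$. Give $Q$ the quotient
filtration. By the PBW theorem, $\gr Q$ is the algebra $P=S(\g)/(\m_\chi)$.
Its degrees form a discrete subset of $\R_{\ge0}$, and its degree zero part is
$R$. For $x\in\m\cap\g_j$, the element $x-\chi(x)$ acts on $Q$ as $\ad x$. It
maps $F_kQ$ into $F_{k+j}Q$, and induces a locally nilpotent $R$-linear
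derivation $\partial_x$ of $P$.

The next lemma is a localized form of the vanishing theorem of \cite{GG}. In
forming cohomology, we let $x\in\m$ act as $x-\chi(x)$.

\begin{lem}\label{vanish}
There exists $\Delta\in R$ with $\Delta(e)\ne0$ having the following property.
If $K$ is a $(U(\g),R)$-subbimodule of a direct sum of copies of $Q$, then
every element of $H^1(\m,K)$ is killed by a power of $\Delta$.
\end{lem}

\begin{proof}
Take a homogeneous basis $x_1,\dots,x_d$ of $\m$, of degrees
$j_1\le\dots\le j_d$, and write $\partial_i=\partial_{x_i}$. Since
$\m\cap\g_e=0$, we can choose $y_k\in\g_{-2-j_k}$ with
$\omega(x_i,y_k)=\delta_{i,k}$ whenever $j_i=j_k$. In $P$, the element
$\partial_iy_k=[x_i,y_k]$ is zero if $j_i<j_k$. If $j_i=j_k$, it lies in $R$
and has value $\delta_{i,k}$ at $e$. Let $\Delta$ be the product of the
determinants of the square matrices $(\partial_iy_k)_{j_i=j_k=j}$ over all
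$j$. Inverting these matrices, we get $\eta_k\in P[\Delta^{-1}]$ with
$\partial_i\eta_k=\delta_{i,k}$ for $i\le k$.

The space $M=(\gr K)[\Delta^{-1}]$ is a $P[\Delta^{-1}]$-module on which the
$\partial_i$ act compatibly and locally nilpotently. We claim that
$H^1(\m,M)=0$. Let $\sigma$ be a cocycle vanishing on $x_1,\dots,x_{k-1}$.
These elements span an ideal containing $[\m,x_k]$, so $\sigma(x_k)$ lies in
the joint kernel $M'$ of $\partial_1,\dots,\partial_{k-1}$. Both $\partial_k$
and $\eta_k$ preserve $M'$, and $[\partial_k,\eta_k]=1$. Since $\partial_k$ is
locally nilpotent, it is surjective on $M'$. So we can change $\sigma$ by a
coboundary to make it vanish on $x_k$ too. The claim follows by induction.

Now $K[\Delta^{-1}]$ is filtered, with associated graded module $M$. Let
$\sigma$ be a cocycle with values in $K[\Delta^{-1}]$ such that
$\sigma(x_i)\in F_{k+j_i}$ for all $i$. By the claim, its symbol is the
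coboundary of an element of $M$ of degree $k$. Subtracting the coboundary of a
lift lowers $k$. The degrees are discrete and bounded below, so this process
ends. Hence $H^1(\m,K)[\Delta^{-1}]=H^1(\m,K[\Delta^{-1}])=0$.
\end{proof}

\begin{cor}\label{exact}
If $\g_{\le-2}\subseteq\m$, then $\Wh_\m(Q/QI)=H(\m)/I$ for every left ideal
$I$ of $H(\m)$.
\end{cor}

\begin{proof}
Here $R=\C$. A set of generators of $I$ gives a surjection from a direct sum
of copies of $Q$ onto $QI$. Lemma~\ref{vanish} for its kernel shows that
$\Wh_\m(QI)=I$. Now apply the same lemma to $QI$.
\end{proof}

\section{Weyl systems}\label{s4}

Throughout this section, $B$ is an algebra with an exhaustive increasing
filtration $(F_kB)_{k\in\R}$ such that
$$
F_kB=0\ \text{ for }k<0,\qquad F_0B=\C,\qquad
[F_kB,F_lB]\subseteq F_{k+l-2}B.
$$
Subalgebras inherit these properties. A {\em Weyl system} of {\em type}
$(k_1,\dots,k_s)$, where $0<k_i<2$, consists of elements $a_i\in F_{k_i}B$ and
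$b_i\in F_{2-k_i}B$ with
$$
[a_i,b_j]=\delta_{i,j},\qquad[a_i,a_j]=[b_i,b_j]=0.
$$
We may reorder the pairs or replace $(a_i,b_i)$ by $(b_i,-a_i)$. So we
identify two types if they give the same multiset
$\{k_1,2-k_1,\dots,k_s,2-k_s\}$. Write $B^{a,b}$ for the centralizer of $a$
and $b$ in $B$. The first lemma is a filtered version of a standard one; cf.\
\cite[Chapter 4]{D}.

\begin{lem}\label{split}
Let $(a,b)$ be a Weyl system of type $(k)$. Then
$$
F_lB=\bigoplus_{i,j\ge0}b^ia^jF_{l-i(2-k)-jk}B^{a,b}.
$$
The natural map $B^{a,b}\to(B/Ba)^{\ad a}$ is an isomorphism of filtered
algebras.
\end{lem}

\begin{proof}
The derivations $\delta=\ad a$ and $\delta'=-\ad b$ commute, and lower degrees
by $2-k$ and $k$, respectively. On monomials $b^ia^j$ they act as
$\partial/\partial b$ and $\partial/\partial a$, which shows that the sum is
direct. Take $0\ne x\in F_lB$, and let $n$ be maximal such that
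$x_{i,j}=\delta^i\delta'^jx$ is non-zero for some $i+j=n$. For $i+j=n$ we have
$x_{i,j}\in F_{l-i(2-k)-jk}B^{a,b}$. Subtracting
$\sum_{i+j=n}b^ia^jx_{i,j}/i!j!$ from $x$ lowers $n$, so the formula follows
by induction. It implies that $B/Ba=\bigoplus_ib^iB^{a,b}$, compatibly with
the filtrations. Since $\ad a$ acts on this as $\partial/\partial b$, the last
assertion follows.
\end{proof}

\begin{lem}\label{cancel}
The centralizers of two Weyl systems of the same type are isomorphic as
filtered algebras, by an isomorphism fixing the center of $B$ pointwise.
\end{lem}

\begin{proof}
First let $(a,b)$ and $(a',b')$ be systems of type $(k)$. The commutators
$[a,b']$ and $[a',b]$ lie in $F_0B=\C$. So there is a linear combination $b''$
of $b$ and $b'$ such that $[a,b'']$ and $[a',b'']$ are both non-zero scalars.
By Lemma~\ref{split}, the centralizer of a Weyl pair is determined by either
one of its two members. Explicitly,
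$$
B^{a,b}\cong(B/Ba)^{\ad a}\cong B^{a,b''}\cong(B/Bb'')^{\ad b''}
\cong B^{a',b''}\cong(B/Ba')^{\ad a'}\cong B^{a',b'}.
$$
These maps are filtered isomorphisms and are the identity on central elements.

In general, use this to identify $B^{a_1,b_1}$ with $B^{a_1',b_1'}$. The
remaining pairs become two Weyl systems of the same type in this algebra, and
we conclude by induction.
\end{proof}

\begin{lem}\label{reduce}
Let $\a$ be a Lie subalgebra of $B$ spanned by elements $a_i\in F_{k_i}B$,
where $0<k_1\le\dots\le k_s<2$. Suppose there are $b_j\in F_{2-k_j}B$ with
$[a_i,b_j]=\delta_{i,j}$ for $i\le j$. Then $(B/B\a)^{\ad\a}$ is isomorphic,
over the center of $B$, to the centralizer of a Weyl system of type
$(k_1,\dots,k_s)$.
\end{lem}

\begin{proof}
If $x=\sum_{i\le j}c_ia_i$ with $c_j\ne0$, then $[x,b_j]=c_j$, so
$x\notin F_lB$ for $l<k_j$. Thus $\a\cap F_lB=0$ for $l<k_1$. As
$k_1+k_i-2<k_1$, we deduce that $a_1$ is central in $\a$. It also commutes
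with $b_2,\dots,b_s$.

Let $B'=B^{a_1,b_1}$. By Lemma~\ref{split}, the centralizer of $a_1$ is
$B'[a_1]$, and setting $a_1=0$ is a filtered homomorphism $x\mapsto x'$ from
it onto $B'$. Hence the image $\a'$ of $\a$ and the elements $a_i',b_i'$
$(i>1)$ satisfy the hypotheses of the lemma in $B'$. Moreover,
$$
B/B\a=\bigoplus_{i\ge0}b_1^i\,(B'/B'\a').
$$
Here $\ad a_1$ acts as $\partial/\partial b_1$. Its kernel is $B'/B'\a'$, on
which $\ad a_i$ acts as $\ad a_i'$. So
$(B/B\a)^{\ad\a}\cong(B'/B'\a')^{\ad\a'}$. By induction, this is the
centralizer in $B'$ of a Weyl system of type $(k_2,\dots,k_s)$. Adjoin the
pair $(a_1,b_1)$ to that system.
\end{proof}

\section{Independence of the pair}

Fix an admissible grading $\Gamma$. All the isomorphisms in this section are
over $Z(\g)$. We begin by reducing to the case $\m=\n$.

\begin{lem}\label{lag}
For every admissible pair $(\m,\n)$ there is an admissible pair of the form
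$(\m',\m')$ with $H(\m,\n)\cong H(\m')$.
\end{lem}

\begin{proof}
Suppose $\m\ne\n$. Since $\n/\m$ is nilpotent, there is
$a\in\n\setminus\m$ with $[\n,a]\subseteq\m$. By Lemma~\ref{basic}(iii), there
is $b\in\n$ with $\omega(b,a)=1$. The Jacobi identity shows that
$\omega(.,a)$ vanishes on $[\n,\n]$. So its kernel $\n_1$ in $\n$ is an ideal
containing $\m_1=\m+\C a$, and $(\m_1,\n_1)$ is an admissible pair. By
induction, it is enough to show that the natural homomorphism
$H(\m,\n)\to H(\m_1,\n_1)$ is bijective.

Let $\rho$ be right multiplication by $a-\chi(a)$ on $Q=Q_\m$, so that
$Q_{\m_1}=Q/\rho Q$. We have $[\ad b,\rho]=1$ and $\ad b$ is locally
nilpotent. Hence $Q=K\oplus\rho Q$, where $K$ is the kernel of $\ad b$. As
$H(\m,\n)\subseteq K$, our map is injective.

Conversely, suppose the image of $v\in K$ in $Q_{\m_1}$ is $\n_1$-invariant.
Then $(\ad\n_1)v\subseteq\rho Q$. This subspace is stable under $\ad b$
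because $[b,\n_1]\subseteq\n_1$. If it were non-zero it would meet $K$
non-trivially, which is impossible. So $v$ is invariant under $\n_1+\C b=\n$.
\end{proof}

\begin{lem}\label{fixed}
All admissible pairs for $\Gamma$ give isomorphic algebras.
\end{lem}

\begin{proof}
By Lemma~\ref{lag}, we need only consider pairs $(\m,\m)$. The subalgebra
$\m^0=\g_{\le-2}$ satisfies the hypotheses of section~\ref{s3}, with $R=\C$.
So $B=H(\m^0)$, with its Kazhdan filtration, satisfies those of
section~\ref{s4}. The map $x\mapsto\bar x$ is a Lie algebra homomorphism
$\g_{<0}\to B$ sending $\g_{k-2}$ into $F_kB$. Let $\a$ be the image of
$\m_\chi$ in $B$; it is a Lie subalgebra. Since $\m^0\subseteq\m$ by
Lemma~\ref{basic}(ii), we have $Q_\m=Q_{\m^0}/Q_{\m^0}\a$.
Corollary~\ref{exact} gives $\Wh_{\m^0}(Q_\m)=B/B\a$, and therefore
$$
H(\m)=(B/B\a)^{\ad\a}.
$$

Choose $x_1,\dots,x_s\in\m$ whose top components $x_i'\in\g_{k_i-2}$ form a
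basis of $\gr\m\cap\g_{>-2}$, with $k_1\le\dots\le k_s$. As
$\gr\m\cap\g_e=0$, there are $y_j\in\g_{-k_j}$ with
$\omega(x_i',y_j)=\delta_{i,j}$ whenever $k_i=k_j$. For $i\le j$, the element
$[x_i,y_j]$ lies in $\m^0$, and $\chi$ takes the value $\delta_{i,j}$ on it.
So Lemma~\ref{reduce} applies with $a_i=\bar x_i-\chi(x_i)$ and
$b_j=\bar y_j$. It identifies $H(\m)$ with the centralizer in $B$ of a Weyl
system of type $(k_1,\dots,k_s)$.

By Lemma~\ref{basic}(i), $\gr\m$ is a graded Lagrangian subspace of $V$. Hence
each $k$ with $0<k<2$ occurs exactly $\dim V_{k-2}$ times in the multiset
$\{k_1,2-k_1,\dots,k_s,2-k_s\}$. The type is thus independent of $\m$, and
Lemma~\ref{cancel} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By (\ref{convex}), the gradings $\Gamma_t$ are admissible for $0\le t\le1$.
By Lemmas~\ref{low} and \ref{fixed}, each of them determines an isomorphism
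class of algebras. For given $t_0$, consider the pair
$$
\m=[f,\g]\cap\g_{<-1},\qquad\n=[f,\g]\cap\g_{\le-1},
$$
with degrees taken in $\Gamma_{t_0}$. It is admissible for $\Gamma_{t_0}$ by
Lemma~\ref{low}. It is stable under $h$ and $p$, so it is graded for every
$\Gamma_t$. For $t$ near $t_0$ it still lies in negative degrees, so it is
admissible for $\Gamma_t$. The isomorphism class is therefore a locally
constant function of $t\in[0,1]$. For $t_0=0$, the above pair is the one
defining $H_e$.
\end{proof}

\section{Boundary gradings}

From now on $\g$ is simple. We call $\Gamma$ a {\em boundary grading} for $e$
if all its degrees are even integers, $\g_e\subseteq\g_{\ge-2}$, and
$\r=\g_e\cap\g_{-2}$ is non-zero. Fix such a grading and put $\u=\g_{<0}$.
Note that $\chi$ is a character of $\u$, and that $\u/\r$ is Lagrangian in $V$.

The annihilator of $\r$ in $\g_2$ under the Killing form is $T=[\g_0,e]$. It
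contains $e$, so $\chi(\r)=0$. For a complement $L$ to $T$ in $\g_2$, let
$$
\m(L)=\g_{\le-4}\oplus(L^\perp\cap\g_{-2}).
$$
Then $\u=\m(L)\oplus\r$, so $\m(L)$ is a Premet subalgebra.

Let $A$ be the largest commutative quotient of $H_e$. It is finitely
generated, since $H_e$ is \cite{P1}. It is non-zero by Premet's theorem that
every finite $W$-algebra has a one dimensional representation
\cite[Theorem A]{P2}.

\begin{lem}\label{onto}
For $\m=\m(L)$, there is a surjective homomorphism $\pi:H(\m)\to A$ such that
$\pi(\bar y)=\chi(y)$ for all $y\in\g_{-2}$.
\end{lem}

\begin{proof}
The space $\m^0=[f,\g]\cap\u$ is a complement to $\r$ in $\u$. It contains
$\g_{\le-4}$ and is stable under $h$ and $p$. By (\ref{convex}), the pair
$(\m^0,\m^0)$ is admissible for $\Gamma_t$ when $t$ is slightly less than $1$.
So Theorem~\ref{thm1} lets us write $A=H(\m^0)/I$, where $I$ is the ideal
generated by all commutators. Let $N=Q_{\m^0}/Q_{\m^0}I$, a
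$(U(\g),A)$-bimodule. Lemma~\ref{basic}(ii) and Corollary~\ref{exact}, applied
to $\Gamma_t$, give $\Wh_{\m^0}(N)=A$.

The algebra $H(\m^0)$ contains $\bar p$ and $\bar x$ for all $x\in\r$. The
eigenvalues of $\ad p$ on $\r$ are at most $-2$, so $\r=[p,\r]$ and
$\bar x\in I$. Hence $\r$ kills $A$, and $\Wh_\u(N)=A$.

We claim that $\Wh_\m(N)=A$ too. The elements of $\u_\chi$ act on $\Wh_\m(N)$
by commuting locally nilpotent operators. So if the claim fails, there is
$v\in\Wh_\m(N)\setminus A$ with $\u_\chi v\subseteq A$. Choose a basis $(y_i)$
of $\m^0\cap\g_{-2}$ and elements $z_j\in\g_0$ with
$\omega(y_i,z_j)=\delta_{i,j}$, and put
$$
v'=v-\sum_iz_i(y_i-\chi(y_i))v.
$$
For $y\in\u$, $z\in\g_0$ and $a\in A$, we have
$(y-\chi(y))za=\omega(y,z)a$. It follows that $v'\in\Wh_{\m^0}(N)=A$, and that
$yv=yv'=0$ for $y\in\r$. As $\u=\m\oplus\r$, this gives $v\in\Wh_\u(N)=A$, a
contradiction.

So $H(\m)$ acts on $A$, commuting with right multiplication. Then
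$\pi(w)=w\cdot1$ is a homomorphism with $\pi(\bar y)=\chi(y)$. It is the
restriction of the surjection $Q_\m\to N$ sending $1$ to $1$. This surjection
is a map of $(U(\g),R)$-bimodules if $R$ acts on $N$ by evaluation at $e$.
Writing $K$ for its kernel, we get an exact sequence of $R$-modules
$$
H(\m)\xrightarrow{\ \pi\ }A\longrightarrow H^1(\m,K).
$$
The element $\Delta$ of Lemma~\ref{vanish} acts on $A$ as a non-zero scalar
and on $H^1(\m,K)$ locally nilpotently. So the second map is zero.
\end{proof}

Choose simple roots of non-negative degree. Recall that $\g_2$ is a direct sum
of pairwise non-isomorphic irreducible $\g_0$-modules, one for each simple
root $\alpha$ of degree $2$; see \cite{K}. The summand for $\alpha$ is
$\q^\perp\cap\g_2$, where $\q\supseteq\g_{\ge0}$ is the maximal parabolic
subalgebra attached to $\alpha$.

\begin{thm}\label{crit}
Let $\Gamma$ be a boundary grading for $e\ne0$. Suppose that $e$ has a
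non-zero component in every irreducible summand of $\g_2$ of dimension greater
than one. Then $H(\m(L))\not\cong H_e$ for some $L$.
\end{thm}

\begin{proof}
We will find $L$, an element $e'\ne e$ of $\g_2$, and a homomorphism $\pi'$
from $H(\m(L))$ to a non-zero commutative algebra, with
$\pi'(\bar y)=(e',y)$ for $y\in\g_{-2}$. This is enough. Indeed, choose $y$
with $(e',y)\ne\chi(y)$. Then $\bar y-\chi(y)$ is killed by $\pi$ but not by
$\pi'$. So $\pi$ induces a surjection with non-zero kernel from the largest
commutative quotient of $H(\m(L))$ onto $A$. That quotient cannot be
isomorphic to $A$, because a surjective endomorphism of a Noetherian ring is
injective.

Let $G_0$ be the connected subgroup of $G$ with Lie algebra $\g_0$. Suppose
first that $T$ is not $G_0$-stable. Then $G_0\cdot e\not\subseteq T$, as
otherwise this orbit would be dense in $T$. So the conditions
$g\cdot e\notin T$ and $g^{-1}\cdot e\notin T$ define non-empty open subsets
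of $G_0$. Take $g$ in both, and let $e'=g\cdot e$. The vector $e'-e$ lies
neither in $T$ nor in $g\cdot T=[\g_0,e']$. Hence it lies in a common
complement $L$ to these two subspaces. Now $\Gamma$ is also a boundary grading
for $e'$, and $e$ and $e'$ define the same character of $\m(L)$.
Lemma~\ref{onto} for $e'$ provides $\pi'$.

Suppose instead that $T$ is $G_0$-stable. As $T\ne\g_2$, some irreducible
summand of $\g_2$ is not contained in $T$, and $e$ has zero component in it.
By hypothesis this summand is a line $\C e'$. Let $\q$ be the corresponding
parabolic subalgebra. Choose a complement $L$ to $T$ containing $e'-e$, and
put $\m=\m(L)$. Since $0\ne e\in T$, we have $e'\notin L$. So
$\m^\perp=\g_{\le0}\oplus L$ meets $\q^\perp$ trivially, that is, $\q+\m=\g$.

Let $N'$ be the left $\g$-module dual to the right module $U(\g)/\q U(\g)$.
Since $U(\g)=U(\q)U(\m)$, we have $\dim\Wh_\m(N')\le1$. On the other hand,
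$\chi'=(e',.)$ is a character of $\u$ that vanishes on $\q\cap\u$. The PBW
theorem identifies $U(\g)/\q U(\g)$ with $U(\u)/(\q\cap\u)U(\u)$, so $N'$
contains a non-zero vector on which $\u$ acts by $\chi'$. As $\chi'=\chi$ on
$\m$, this vector spans $\Wh_\m(N')$. The action of $H(\m)$ on this line is
the required $\pi'$.
\end{proof}

\begin{example}\rm
Let $\g=\sl_3(\C)$ and $e=e_{1,2}$, with the grading defined by
$\operatorname{diag}(2,0,-2)$. The second case of the proof applies, with
$e'=e_{2,3}$. It shows that $H(\m)\not\cong H_e$ for the Premet subalgebra
$$
\m=\C(e_{2,1}+e_{3,2})\oplus\C e_{3,1}.
$$
\end{example}

\section{Boundary gradings for simple Lie algebras}

To prove Theorem~\ref{thm2}, we exhibit in each case a grading to which
Theorem~\ref{crit} applies.

Let $\g$ be exceptional, with highest root $\theta$ and dual Coxeter number
$h^\vee$. Grade $\g$ by $2\theta^\vee$. The degrees are $0,\pm2,\pm4$, the
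spaces $\g_{\pm4}$ are lines, and $\g_2$ is irreducible of dimension
$2h^\vee-4$. The simple root $\alpha$ not orthogonal to $\theta$ is long and
has degree $2$, and we take $e$ in its root space. Since $\alpha-\theta$ is a
root, $\g_e\subseteq\g_{\ge-2}$. Since $\dim G\cdot e=2h^\vee-2$, we get
$\dim\r=(2h^\vee-3)-(h^\vee-1)>0$. So Theorem~\ref{crit} applies.

For classical $\g$, we grade the natural module $W=\bigoplus_jW_j$ by placing
the Jordan blocks of $e$, as with the pyramids of \cite{EK,BG}. Let
$\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be the Jordan type. As $e$ is
non-zero, $\lambda_1\ge2$. As it is not distinguished, $\lambda$ has at least
two parts, and has a repeated part if $\g$ is symplectic or orthogonal.

Suppose $\g=\sl_n(\C)$. Put the generator of every block in degree $0$, with
one exception. If $\lambda_2\ge2$ or there are just two blocks, put the
generator of the second block in degree $-2$. Otherwise there are at least two
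blocks of size $1$, and we put one of them in degree $2$. The generators then
occupy the two lowest degrees of $W$, so $\g_e\subseteq\g_{\ge-2}$. To see
that $\r\ne0$, map the first generator to the second in the former case, and
map the exceptional block to another block of size $1$ in the latter. The
summands of $\g_2$ are the spaces $\Hom(W_j,W_{j+2})$. The element $e$ has a
non-zero component in each, except for the one dimensional summand
$\Hom(W_{-2},W_0)$ when $\lambda=(n-1,1)$.

Finally, suppose $\g=\sp_{2n}(\C)$ with $n\ge2$, or $\g=\so_N(\C)$ with
$N\ge7$. A block of size $k$ {\em shifted by $s$} occupies the degrees
$s+1-k,s+3-k,\dots,s+k-1$. Two blocks of equal size can be chosen isotropic
and dual to each other, and can then be shifted by $s$ and $-s$. The maps
commuting with $e$ from a block $(k,s)$ to a block $(k',s')$ have degrees
$$
s'-s+|k-k'|+2i\qquad(0\le i<\min(k,k')).
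$$
Call $k$ {\em paired} if it is odd and $\g$ is symplectic, or even and $\g$ is
orthogonal; such parts have even multiplicity. For two dual blocks of size
$k$, the map with index $i$ lies in $\g$ exactly when $i$ is even if $k$ is
paired, and exactly when $i$ is odd otherwise; see \cite[\S3]{J}. We shift as
follows, leaving all other blocks unshifted.
\begin{itemize}
\item[(a)] If $\lambda$ has paired parts, group all the corresponding blocks
into dual pairs and shift these by $\pm1$.
\item[(b)] Otherwise, if some part $k\ge2$ is repeated, shift one dual pair of
size $k$ by $\pm2$.
\item[(c)] Otherwise $\g$ is orthogonal, all parts are odd, and only $1$ is
repeated. If $1$ has multiplicity at least three, shift one dual pair of size
$1$ by $\pm2$. If it has multiplicity two, shift this pair by $\pm(k+1)$,
where $k$ is the smallest part greater than $1$.
\end{itemize}
All degrees of $W$ are now odd in the symplectic case and even in the
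orthogonal case. The above formula shows that the lowest degree of $\g_e$ is
$-2$ in each of (a)--(c). So we have a boundary grading.

The summands of $\g_2$ are the $\Hom(W_j,W_{j+2})$ for $j\ge0$, together with
$S^2W_1$ in the symplectic case. The only exception is that $\Hom(W_0,W_2)$
splits in two if $\dim W_0=2$, according to the isotropic lines of $W_0$. We
check the components of $e$.
\begin{itemize}
\item[-] If $j\ge0$ and $W_{j+2}\ne0$, some block meets both $W_j$ and
$W_{j+2}$, unless $\g$ is orthogonal, $\lambda=(k,1,1)$ and $j=k-1$. In that
case $W_j$ and $W_{j+2}$ are lines.
\item[-] In the symplectic case, some block meets both $W_{-1}$ and $W_1$,
unless $\lambda=(2,2)$. In that case $W_1$ is a line.
\item[-] Suppose $\dim W_0=2$. In (a) and (b) we have $\lambda=(k,k)$ with
$k\ge4$, and $e$ is injective on $W_0$. In (c), the kernel of $e$ on $W_0$ is
zero or a non-isotropic line. So $e$ kills neither isotropic line.
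\end{itemize}
Thus Theorem~\ref{crit} applies again, and Theorem~\ref{thm2} is proved.

To justify the statement about $\sl_n(\C)$ in the introduction, it remains to
see that $H(\m)\cong H_e$ for all Premet subalgebras when $e$ is zero or
regular. The first case is trivial. In the second, $\m$ is the nilradical of a
Borel subalgebra by dimension, and $e\in[\m,\m]^\perp$. If $\chi$ vanished on
a simple root space, then $e$ would lie in a proper parabolic subalgebra
containing $\m$. It would centralize a non-zero element of the nilradical of
that subalgebra, contrary to $\m\cap\g_e=0$. So $\chi|_\m$ is non-degenerate,
and $(\m,\chi|_\m)$ is conjugate to the data defining $H_e$.

\section{Inequivalent pairs for $\sp_{24}(\C)$}

In this section we multiply all degrees by $6$, so that $e$ has degree $12$.
Let $W$ be the graded vector space with the following basis:
\begin{itemize}
\item[-] $v_{-18},v_{-6},v_6,v_{18}$, with degrees given by the subscripts;
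\item[-] $a_i,a_i',b_i,b_i'$ $(i=1,2)$, of degrees $-10,2,-2,10$;
\item[-] $z_1,z_2$, of degree $0$;
\item[-] $t_i,t_i^*$ $(i=1,\dots,5)$, of degrees $-5,5$.
\end{itemize}
Define a symplectic form whose non-zero values, up to skew symmetry, are
$$
\langle v_{-18},v_{18}\rangle=\langle v_6,v_{-6}\rangle=
\langle a_i,b_i'\rangle=\langle b_i,a_i'\rangle=\langle z_1,z_2\rangle=
\langle t_i,t_i^*\rangle=1.
$$
Let $e\in\g=\sp(W)$ act by $v_{-18}\mapsto v_{-6}\mapsto v_6\mapsto v_{18}$,
$a_i\mapsto a_i'$ and $b_i\mapsto b_i'$, and by zero on the other basis
vectors. It has Jordan type $(4,2^4,1^{12})$. Every block is shifted by at
most $5$ in absolute value, so $\g_e\subseteq\g_{\ge-10}$. Hence the resulting
grading $\Gamma$ is admissible.

Identify $\g$ with $S^2W$, where $uv$ acts by
$w\mapsto\langle u,w\rangle v+\langle v,w\rangle u$. Then
\begin{align*}
\g_{-2}&=W_0W_{-2},&
\g_{-4}&=v_6W_{-10}\oplus v_{-6}W_2\oplus S^2W_{-2},\\
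\g_{-6}&=v_{-6}W_0,&
\g_{-10}&=W_0W_{-10}\oplus S^2W_{-5}.
\end{align*}
We have $\g_e\cap\g_{-6}=0$ and $\g_e\cap\g_{-10}=S^2W_{-5}$. In $\g_{-8}$,
consider the elements
$$
y=v_{-18}b_1'\notin\g_e,\qquad\rho=a_1a_2'-a_2a_1'\in\g_e,\qquad\eta=y+\rho.
$$
Let $D=\{\sum_ic_it_i^2\mid\sum_ic_i=0\}\subseteq S^2W_{-5}$. For a linear
isomorphism $\Phi:W_0W_{-10}\to D$, let $C_\Phi\subseteq\g_{-10}$ be its
graph. This is a complement to $\g_e\cap\g_{-10}$. By a {\em $\Phi$-pair} we
mean a graded admissible pair $(\m,\n)$ for $\Gamma$ such that $\n$ contains
$C_\Phi$ and $\eta$. These exist for every $\Phi$, by Lemma~\ref{low}.

\begin{lem}\label{stuck}
If $(\m,\n)$ is a $\Phi$-pair, then $\m$ contains $C_\Phi$ and $\eta$.
\end{lem}

\begin{proof}
Since $\n\cap\g_e=0$, we have $\n\cap\g_{-10}=C_\Phi$. As $\Phi$ is injective,
it follows that $\n\cap W_0W_{-10}=0$. Now $y$ commutes with $\g_{-2}$, while
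$[\rho,zb_1]=za_2$ and $[\rho,zb_2]=-za_1$ for $z\in W_0$. So $\ad\eta$ maps
$\g_{-2}$ isomorphically onto $W_0W_{-10}$. Hence $\n\cap\g_{-2}=0$, and
$\omega(C_\Phi,\n)=0$.

The image of $\n$ in $V$ is graded and coisotropic, and $\g_{-6}$ is a
symplectic plane. So $\n$ contains $v_{-6}z$ for some $0\ne z\in W_0$. This
element commutes with $v_{-6}W_2\oplus S^2W_{-2}$, while
$[v_6a,v_{-6}z]=za$ for $a\in W_{-10}$. Hence
$\n\cap\g_{-4}\subseteq v_{-6}W_2\oplus S^2W_{-2}$. This space commutes with
$y$, and $\rho\in\g_e$, so $\omega(\eta,\n)=0$. Now apply
Lemma~\ref{basic}(iii).
\end{proof}

Next we show that the grading cannot be varied. We need one observation: a
connected subgroup of $GL(W_{-5})$ that preserves $D$ acts on $D$ by scalars.
Indeed, the degenerate tensors in $D$ form the union of the five hyperplanes
$c_i=0$. So each $c_i|_D$ is an eigenvector for the group. The only relation
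between these forms is $\sum_ic_i=0$, so their eigenvalues agree.

\begin{lem}\label{pin}
Let $\m,\n$ be $\Gamma$-graded subspaces such that $\n\cap\g_e=0$ and $\n$
contains $C_\Phi$ and $\eta$. Then any grading for which $\m$ and $\n$ are
graded is conjugate to $\Gamma$ by an element of $G_e$ normalizing $\m$ and
$\n$.
\end{lem}

\begin{proof}
Let $K$ be the subgroup of $Sp(W)$ stabilizing $\m$, $\n$ and $\C e$. Choose a
maximal torus $T$ of $K$ containing the one parameter subgroup that defines
$\Gamma$. Let $S$ be the identity component of the centralizer of $e$ in $T$.
We claim that $S$ is trivial.

The group $S$ preserves each $W_j$. It acts on the four vectors $v_j$ by a
common scalar, which must be $1$. It preserves $\n\cap\g_{-10}=C_\Phi$, so it
preserves $D$ and commutes with $\Phi$. By the above observation, it acts by
scalars on $W_0\otimes W_{-10}$. Hence it is trivial on the symplectic plane
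$W_0$ and acts on $W_{-10}$ by a character $\sigma$. It then multiplies $y$ by
$\sigma^{-1}$ and $\rho$ by $\sigma^2$. As $y+\rho\in\n$ and $\rho\notin\n$,
we get $\sigma^3=1$, so $\sigma=1$. Thus $S$ fixes every $t_i^2-t_j^2$. It
therefore preserves the planes $\C t_i+\C t_j$, hence the lines $\C t_i$, and
it fixes each $t_i$. Since $S$ commutes with $e$ and preserves the form, the
claim follows.

So $\dim T=1$. The element defining the second grading is a semisimple element
of the Lie algebra of $K$, so it is $K$-conjugate to a multiple of the element
defining $\Gamma$. The multiple is $1$, because $e$ has the same degree in
both gradings. Finally, $T$ acts non-trivially on $\C e$, so we can adjust the
conjugating element by $T$ to make it fix $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $(\m,\n)$ be a $\Phi$-pair, and let $(\m',\n')$ be comparable with it. By
Lemma~\ref{pin}, after conjugating by an element of $G_e$ that normalizes $\m$
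and $\n$, we may assume that $\m'$ and $\n'$ are $\Gamma$-graded. Whichever
way the pairs are nested, $\m\subseteq\n'$. So $\n'$ contains $C_\Phi$ and
$\eta$, by Lemma~\ref{stuck}. The pair $(\m',\n')$ is admissible and graded
for some grading, hence for $\Gamma$ by Lemma~\ref{pin} again. So it is a
$\Phi$-pair. This shows that every pair equivalent to a $\Phi$-pair is
$G_e$-conjugate to a $\Phi$-pair.

Suppose now that a $\Phi$-pair is equivalent to a $\Phi'$-pair. Then some
$g\in G_e$ maps a $\Phi$-pair to a $\Phi'$-pair. By Lemma~\ref{pin}, we may
assume that $g$ preserves $\Gamma$. Then $g\cdot C_\Phi=C_{\Phi'}$, so $g$
preserves $D$ and $\Phi'=g\Phi g^{-1}$. Hence $\Phi$ and $\Phi'$ lie in the
same orbit of $Sp(W_0)\times GL(W_{-10})\times E$, where $E$ is the image in
$GL(D)$ of the stabilizer of $D$ in $GL(W_{-5})$. We have $\dim E=1$ by the
observation before Lemma~\ref{pin}, so this group has dimension $8$. The
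isomorphisms $\Phi$ form a variety of dimension $16$, so there are uncountably
many orbits.
\end{proof}

\end{document}
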